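# Majorization and rigidity for noncommutative power means: the conjectures of Bhatia–Jain–Lim and Bhatia–Lim–Yamazaki

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scalar power mean of order 1/2 has three standard noncommutative extensions: the Lim–Pálfia (Kubo–Ando) mean $P_{1/2}$, the conventional mean $Q_{1/2}$ and the Wasserstein barycenter $\Omega$. We prove the weak majorizations $P_{1/2}\prec_w Q_{1/2}\prec_w\Omega$ for any number of positive definite matrices, their analogues for every order in $(0,1)$, and the inequality $\det\Omega\le\det Q_{1/2}$. This settles two conjectures of Bhatia, Jain and Lim, and the conjecture of Bhatia, Lim and Yamazaki for all unitarily invariant norms. We then address the question of Molnár and Zhang: when does the coincidence of two extensions force commutativity? We determine the equality cases in all tracial $L^p$-norms and, for two variables, in the operator norm. For three variables in a von Neumann algebra, coincidence forces the mean to commute with the variables if and only if the algebra is finite.

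## 1. Introduction

Let $\mathcal A$ be a unital C\*-algebra and $\mathcal A^{++}$ its set of positive invertible elements. Fix $A_1,\dots,A_m\in\mathcal A^{++}$ and weights $w_i>0$ with sum 1. Write $A\#_sB=A^{1/2}(A^{-1/2}BA^{-1/2})^sA^{1/2}$.

For $0<|t|<1$, the *conventional power mean* is
$$Q_t=\Big(\sum_i w_iA_i^t\Big)^{1/t}.$$
The *Lim–Pálfia mean* $P_t$ is the unique $X\in\mathcal A^{++}$ with
$$\sum_i w_i\,(X^{-1/2}A_iX^{-1/2})^t=1. \tag{1}$$
It is obtained by a norm-convergent iteration [LP, LL], so it lies in $C^*(1,A_1,\dots,A_m)$. Replacing $t$ by $-t$ and each $A_i$ by $A_i^{-1}$ inverts both means.

For $0<t<1$ and $1-t\le z<1$, put $\beta=(1-t)/z\in(0,1]$. We write $R_{t,z}$ for any solution $X\in\mathcal A^{++}$ of
$$X=\sum_i w_i\,(X^{\beta/2}A_i^{t/z}X^{\beta/2})^z. \tag{2}$$
This is the equation of the *Rényi right mean* [JHK]. For matrices a solution exists by Brouwer's theorem: if $a\le A_i\le b$, the right side maps $\{X: a\le X\le b\}$ into itself. It is unique by Lemma 8 below. In other algebras, our statements apply to every solution. The case $\Omega=R_{1/2,1/2}$ is the *Wasserstein barycenter* [AC, BJL, KMP].

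For $m=2$ and equal weights, $P_{1/2}$, $Q_{1/2}$ and $\Omega$ are the three Heron-type means of Molnár and Zhang [MZ].

### Previously known results

Three conjectures compare these means for matrices. Below, $|||\cdot|||$ is an arbitrary unitarily invariant norm.

* **The Bhatia–Jain–Lim conjecture** [BJL, Conjecture 1] states that $|||Q_{1/2}|||\le|||\Omega|||$. It was proved there for the trace and operator norms, and for the Frobenius norm when $m=2$.
* **Their determinant conjecture** [BJL, §3] states that $\det\Omega\le\det Q_{1/2}$. Audenaert [Au] proved it for $m=2$ and equal weights.
* **The Bhatia–Lim–Yamazaki conjecture** ([BLY]; see [BJL, §3]) states that $|||P_t|||\le|||Q_t|||$ for $0<t<1$. It is known for the operator norm [LY] and the Schatten norms [DDF]. In 2026, Vuong, Nguyen and Dinh [VND] proved it for all these norms when $m=2$ and $t=1/2$. They also proved $|||P_{1/2}|||\le|||\Omega|||$ for $m=2$.

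The following rigidity results concern $m=2$ and $t=z=1/2$ [MS, MZ]. If two of the means coincide, or have the same value under a faithful trace, then $A_1A_2=A_2A_1$. If two of them have the same norm for every $A_2$, then $A_1$ is central.

### New results

Let $\tau$ be a tracial state. For self-adjoint $a,b$, write $a\prec_w b$ if
$$\tau(a-\lambda)_+\le\tau(b-\lambda)_+\qquad\text{for all }\lambda\in\mathbb R .$$
Equivalently, $\tau f(a)\le\tau f(b)$ for every continuous nondecreasing convex $f$ on an interval containing both spectra. For matrices this is the usual weak majorization of eigenvalues. For positive matrices it is therefore equivalent to $|||a|||\le|||b|||$ for all unitarily invariant norms.

**Theorem 1.** *Let $\tau$ be a faithful tracial state on $\mathcal A$. For any number of variables and any weights:*

* (a) $P_t^t\prec_wQ_t^t$, *and hence* $P_t\prec_wQ_t$, *for* $0<t<1$;
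* (b) $Q_t\prec_wR_{t,z}$, *and in particular* $Q_{1/2}\prec_w\Omega$;
* (c) $-Q_{1/2}^{1/2}\prec_w-\Omega^{1/2}$, *and hence* $\tau\log\Omega\le\tau\log Q_{1/2}$;
* (d) $\log P_t\prec_w\log Q_t$ *for* $-1<t<0$.

*In particular, all three conjectures above are true.*

Part (d) sharpens a recent theorem of Tomamichel [To]. That theorem says that for $t<0$ the matrix $P_t$ is weakly log-majorized by the vector $\big((\sum_iw_i\lambda_j^\downarrow(A_i)^t)^{1/t}\big)_j$. The same vector weakly log-majorizes $Q_t$, by Ky Fan's inequality and the convexity of $t^{-1}\log x$.

The relevant commutativity condition for several variables is
$$Q_t\text{ commutes with every }A_i. \tag{C}$$
For $m=2$ it is equivalent to $A_1A_2=A_2A_1$. For $m\ge3$ it is weaker than pairwise commutativity, since it holds whenever $\sum w_iA_i^t=1$.

From now on, $(M,M')$ denotes one of the pairs $(P_t,Q_t)$, $(Q_t,R_{t,z})$, $(P_t,R_{t,z})$. Only the first is allowed when $t<0$.

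**Theorem 2.** *Let $\tau$ be a faithful tracial state on $\mathcal A$ and let $1\le p<\infty$. Then*
$$\tau(M^p)=\tau(M'^p)\iff M=M'\iff \mathrm{(C)}.$$

**Theorem 3.** *Let $\mathcal A$ be arbitrary and $m=2$. Then $\|M\|\le\|M'\|$. Equality holds if and only if $C^*(1,A_1,A_2,M')$ has a character $\chi$ with $\chi(M')=\|M'\|$. If $A_1$ is not central in $\mathcal A$, there is an $A_2\in\mathcal A^{++}$ for which the inequality is strict for all the pairs $(M,M')$.*

Thus norm equality is characterized for each individual pair $A_1,A_2$. The last assertion extends the centrality theorem of [MZ] to all parameters.

**Theorem 4.** *Let $\mathcal A$ be arbitrary, $m=2$ and $1/2\le|t|<1$. If $P_t=Q_t$, then $A_1A_2=A_2A_1$.*

With a third variable, this rigidity fails in general.

**Theorem 5.** *Fix the parameters and a pair $(M,M')$. For a von Neumann algebra $\mathcal M$, the following are equivalent.*

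1. *$\mathcal M$ is finite.*
2. *For all $A_1,A_2,A_3\in\mathcal M^{++}$, with equal weights, $M=M'$ implies that $M$ commutes with each $A_i$.*

I do not know whether Theorem 4 holds for $0<|t|<1/2$ without a faithful trace. Its analogue for the pairs involving $R_{t,z}$, with $(t,z)\ne(1/2,1/2)$, is also left open.

**Methods and credit.** Parts (a) and (d) of Theorem 1 come from applying a trace inequality of Liu and Cheng [LC] to equation (1). We prove the von Neumann algebra version that we need. Truncation at a spectral level is also used in [LC] and [VND, Lemma 4.1]. The key step in (b) is to adjoin one more variable, chosen so that the truncated barycenter is again an exact barycenter. The counterexample in Theorem 5 is a nonlinear version of a bounded harmonic function on a tree. A linear analogue for quantum operations appears in [AGG].

## 2. Preliminaries

Let $0<s<1$. Recall that $\#_s$ is monotone in both variables and that $A\#_sB=B\#_{1-s}A$. Hence
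$$X^{-1}\#_sY=X^{-1/2}(X^{1/2}YX^{1/2})^sX^{-1/2}=Y^{1/2}(Y^{1/2}XY^{1/2})^{s-1}Y^{1/2}. \tag{3}$$

**Lemma 6.** *Let $X,Y\in B(H)^{++}$ with $X\le\lambda$. Then $X^{-1}\#_sY\ge\lambda^{s-1}Y^s$. If the two quadratic forms agree at a vector $v$, then $X=\lambda$ on the subspace $\overline{C^*(1,Y)v}$.*

*Proof.* The integral formula for the $s$-th power gives
$$X^{-1}\#_sY-\lambda^{s-1}Y^s=\frac{\sin\pi s}{\pi}\int_0^\infty\big[(X+rY^{-1})^{-1}-(\lambda+rY^{-1})^{-1}\big]r^{s-1}\,dr .$$
The bracket is positive and continuous in $r$. If equality holds at $v$, the bracket therefore annihilates $v$ for every $r>0$. Thus $(X-\lambda)(\lambda+rY^{-1})^{-1}v=0$. Expanding at $r=0$ gives $(X-\lambda)Y^{-n}v=0$ for all $n\ge0$, and polynomials in $Y^{-1}$ are dense in $C^*(1,Y)$. ∎

In the rest of this section and in Section 3, $\mathcal M$ is a von Neumann algebra with a faithful normal tracial state $\tau$. The GNS construction reduces Theorems 1 and 2 to this setting. We use two standard facts about self-adjoint $a,b\in\mathcal M$.

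**(F1)** We have $\tau(a_+)=\max\tau(ea)$, the maximum being over projections $e$. In particular, $a\le b$ implies $a\prec_wb$.

**(F2)** If a projection $e$ commutes with $a$, there is a positive measure $\nu$ on $\sigma(a)\times\sigma(b)$ such that
$$\tau(e\,g(a)h(b))=\int g(x)h(y)\,d\nu(x,y)$$
for all continuous $g,h$. It is the joint spectral measure, at the vector $e\in L^2(\mathcal M,\tau)$, of left multiplication by $a$ and right multiplication by $b$. Scalar inequalities between finite sums of products $g(x)h(y)$ therefore pass to traces.

**Lemma 7.** *Let $X,Y\in\mathcal M^{++}$ and $0<s<1$.*

* (i) $\tau(X^sY^s)\le\tau(X^{1/2}YX^{1/2})^s$, *with equality only if* $XY=YX$.
* (ii) *If $\lambda>0$ and $e=1_{(\lambda,\infty)}(X)$, then* $\tau(eX^sY^s)\le\tau\big(e(X^{1/2}YX^{1/2})^s\big)$.

Part (i) is the Araki–Lieb–Thirring inequality [Ar, Ko]; for its equality case in matrices see [Hi]. Part (ii) for matrices is due to Liu and Cheng [LC].

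*Proof.* (i) For $u>0$ put $X_u=\min(X,u)$, $e_u=1_{(u,\infty)}(X)$ and
$$\phi(u)=\tau(Y^{1/2}X_uY^{1/2})^s-\tau(X_u^sY^s).$$
The function $\phi$ is locally Lipschitz and vanishes for small $u$. For large $u$ it is the difference of the two sides of (i), because $Y^{1/2}XY^{1/2}$ and $X^{1/2}YX^{1/2}$ are unitarily equivalent in $\mathcal M$.

The Fréchet derivative of $W\mapsto\tau(W^s)$ is $s\,\tau(W^{s-1}\,\cdot\,)$. Also, $(X_{u+\delta}-X_u)/\delta\to e_u$ boundedly and strongly as $\delta\downarrow0$. By (3) and Lemma 6, the right derivative of $\phi$ is
$$\phi'_+(u)=s\,\tau\big(e_u\,(X_u^{-1}\#_sY-u^{s-1}Y^s)\big)\ge0.$$
This proves the inequality.

If equality holds, then $\phi'_+(u)=0$ for almost every $u$. For such $u$, faithfulness of $\tau$ and Lemma 6 show that $Y$ maps the range of $e_u$ into $\ker(X_u-u)$. This kernel is the range of $1_{[u,\infty)}(X)$, and that projection equals $e_u$ for all but countably many $u$. So $Y$ commutes with almost every $e_u$, and hence with $X$.

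(ii) Put $\tilde X=\max(X,\lambda)$ and $G(Z)=(Z^{1/2}YZ^{1/2})^s=Z^{1/2}(Z^{-1}\#_sY)Z^{1/2}$. We have $\tilde X^{-1}\le X^{-1}$, $\tilde X^{-1}\le\lambda^{-1}$, $\tilde Xe=Xe$ and $\tilde Xe^\perp=\lambda e^\perp$. Hence
$$eG(\tilde X)e\le eG(X)e,\qquad e^\perp G(\tilde X)e^\perp\le\lambda^se^\perp Y^se^\perp .$$
By (i),
$$\tau(eX^sY^s)+\lambda^s\tau(e^\perp Y^s)=\tau(\tilde X^sY^s)\le\tau G(\tilde X)\le\tau(eG(X))+\lambda^s\tau(e^\perp Y^s).$$
Cancel the common term. ∎

To study (2), absorb the weights by setting $B_i=w_i^{1/z}A_i^{t/z}$. Then $Q_t^t=\sum B_i^z$, and (2) becomes
$$\sum_iX^{-\beta}\#_zB_i=X^{1-\beta}. \tag{4}$$

**Lemma 8.** *Let $(B_i)$ be any finite family in $\mathcal M^{++}$, and let $X\in\mathcal M^{++}$ satisfy (4). Put $Q=(\sum B_i^z)^{1/t}$. Then $X$ is the only solution of (4) in $\mathcal M^{++}$, and $\tau Q\le\tau X$. If $\tau Q=\tau X$, then $Q$ commutes with every $B_i$.*

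*Proof.* Let $Y\in\mathcal M^{++}$. Put
$$U_i=B_i^{1/2}X^\beta B_i^{1/2},\qquad V_i=B_i^{1/2}Y^\beta B_i^{1/2},\qquad N_i=X^{-\beta}\#_zB_i .$$
By (3), $N_i=B_i^{1/2}U_i^{z-1}B_i^{1/2}$. Applying (F2) to $v^z\le(1-z)u^z+zu^{z-1}v$ gives
$$\tau(V_i^z)\le(1-z)\,\tau(N_iX^\beta)+z\,\tau(N_iY^\beta).$$
If equality holds here, the measure in (F2) is carried by the diagonal. Then $\tau(U_i-V_i)^2=0$, so $Y=X$.

Sum over $i$ and use (4). By (F2), $\tau(X^{1-\beta}Y^\beta)\le(1-\beta)\tau X+\beta\tau Y$. Since $\beta z=1-t$, we obtain
$$\sum_i\tau(Y^{\beta/2}B_iY^{\beta/2})^z\le t\,\tau X+(1-t)\,\tau Y, \tag{5}$$
with equality only if $Y=X$.

If $Y$ is another solution of (4), the left side of (5) is $\tau Y$, so $\tau Y\le\tau X$. By symmetry equality holds, and so $Y=X$.

Finally, Lemma 7(i) and (5) give
$$\tau Q=\sum_i\tau(Q^{\beta z}B_i^z)\le\sum_i\tau(Q^{\beta/2}B_iQ^{\beta/2})^z\le t\,\tau X+(1-t)\,\tau Q .$$
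Thus $\tau Q\le\tau X$. Equality forces equality in Lemma 7(i) for every $i$. ∎

## 3. Proofs of Theorems 1 and 2

We omit the subscripts on $P,Q,R$. To check $\prec_w$ for positive invertible elements, it suffices to consider levels $\lambda>0$.

**Proof of Theorem 1(a).** Let $X=P$ and $C_i=X^{-1/2}A_iX^{-1/2}$, so that $\sum w_iC_i^t=1$. Let $e=1_{(\lambda,\infty)}(X)$. By Lemma 7(ii),
$$\tau(eX^t)=\sum_iw_i\,\tau(eX^tC_i^t)\le\sum_iw_i\,\tau(eA_i^t)=\tau(eQ^t). \tag{6}$$
By (F1),
$$\tau(X^t-\lambda^t)_+=\tau\big(e(X^t-\lambda^t)\big)\le\tau\big(e(Q^t-\lambda^t)\big)\le\tau(Q^t-\lambda^t)_+ .$$
So $P^t\prec_wQ^t$. Since $x^{1/t}$ is increasing and convex, $P\prec_wQ$. ∎

**Proof of Theorem 1(b).** Let $X=R$, and fix $\lambda>0$ and $\kappa>1$. Put $\tilde X=\kappa\max(X,\lambda)$. Since $\tilde X\ge\kappa X$ and $\beta\le1$, equation (4) gives
$$\sum_{i=1}^m\tilde X^{-\beta}\#_zB_i\le\kappa^{-\beta(1-z)}X^{1-\beta}\le\kappa^{-\beta(1-z)}\tilde X^{1-\beta}.$$
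Therefore the defect
$$N_0=\tilde X^{1-\beta}-\sum_{i=1}^m\tilde X^{-\beta}\#_zB_i$$
is positive and invertible. Adjoin the variable
$$B_0=\tilde X^{-\beta/2}\big(\tilde X^{\beta/2}N_0\tilde X^{\beta/2}\big)^{1/z}\tilde X^{-\beta/2}.$$
Then $\tilde X^{-\beta}\#_zB_0=N_0$, so $\tilde X$ solves (4) for the family $B_0,B_1,\dots,B_m$.

Put $S=\sum_{i=0}^mB_i^z$. Then $S\ge Q^t$, and Lemma 8 gives $\tau(S^{1/t})\le\tau\tilde X$. Moreover, $\tilde X\ge\lambda$ gives
$$\lambda^{1-\beta}\le\tilde X^{1-\beta}=\sum_{i=0}^m\tilde X^{-\beta}\#_zB_i\le\lambda^{-\beta(1-z)}S .$$
Hence $S\ge\lambda^{1-\beta z}=\lambda^t$.

The function $y\mapsto(y^{1/t}-\lambda)_+$ is nondecreasing and convex. By (F1) and these three properties of $S$,
$$\tau(Q-\lambda)_+\le\tau(S^{1/t}-\lambda)_+=\tau(S^{1/t})-\lambda\le\kappa\,\tau\max(X,\lambda)-\lambda .$$
As $\kappa\downarrow1$, the right side tends to $\tau(X-\lambda)_+$. ∎

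**Proof of Theorem 1(c).** Let $X=\Omega$ and $T_i=X^{-1}\#_{1/2}A_i$. Then $\sum w_iT_i=1$ and $A_i=T_iXT_i$. For $\lambda>0$ put
$$\tilde X=\min(X,\lambda^2),\qquad S=\sum_iw_i(T_i\tilde XT_i)^{1/2}.$$
Operator monotonicity of the square root gives $S\le Q^{1/2}$ and $S\le\lambda\sum w_iT_i=\lambda$. Lemma 7(i) gives
$$\tau S\ge\sum_i w_i\tau(T_i\tilde X^{1/2})=\tau(\tilde X^{1/2}).$$
Hence
$$\tau(\lambda-Q^{1/2})_+\le\tau(\lambda-S)_+=\lambda-\tau S\le\lambda-\tau(\tilde X^{1/2})=\tau(\lambda-X^{1/2})_+ .$$
For $\lambda\le0$ both ends vanish. So $-Q^{1/2}\prec_w-\Omega^{1/2}$. Now apply the increasing convex function $x\mapsto-\log(-x)$. ∎

**Proof of Theorem 1(d).** Let $s=-t$, $X=P$ and $e=1_{(\lambda,\infty)}(X)$. Apply (F2) to the inequality $s(\log x-\log y)\le x^sy^{-s}-1$, and then use Lemma 7(ii) and (1):
$$s\,\tau\big(e(\log X-\log Q)\big)\le\sum_iw_i\tau(eX^sA_i^{-s})-\tau(e)\le\sum_iw_i\tau\big(e(X^{1/2}A_i^{-1}X^{1/2})^s\big)-\tau(e)=0. \tag{7}$$
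As in (a), it follows that $\tau(\log X-\log\lambda)_+\le\tau(\log Q-\log\lambda)_+$. ∎

**Proof of Theorem 2.** If (C) holds, then $Q$ solves (1), and also (2) when $t>0$. By uniqueness the means coincide. It remains to deduce (C) from $\tau(M^p)=\tau(M'^p)$. By Theorem 1, the pair $(P,R)$ reduces to the other two pairs.

Suppose that $a\prec_wb$ and $\tau f(a)=\tau f(b)$, where $f$ is smooth and convex with $f'>0$. For small $\varepsilon>0$, the function $f(x)-\varepsilon x$ is still increasing and convex on a compact interval containing both spectra. Applying $a\prec_w b$ to it gives $\tau a\ge\tau b$. Hence $\tau a=\tau b$. We use this in three cases.

* For the pair $(Q,R)$ we get $\tau Q=\tau R$, and Lemma 8 gives (C).
* For $(P,Q)$ with $t>0$ we get $\tau(P^t)=\tau(Q^t)$, which is equality in (6) with $e=1$.
* For $(P,Q)$ with $t<0$ we get $\tau\log P=\tau\log Q$, which is equality in (7) with $e=1$.

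In the last two cases, Lemma 7(i) shows that $P$ commutes with every $A_i$. Then (1) gives $P=Q$, so (C) holds. ∎

## 4. Proof of Theorem 3

Work in the universal representation of $\mathcal A$, where the norm of every positive element is an eigenvalue. Let $X$ be $P$ or $R$, and put $\lambda=\|X\|$. We compare $\lambda$ with $\|Q\|$ and prove the following claim.

> If $\|Q\|=\lambda$, then there is a nonzero subspace $K$ that reduces $A_1,A_2,X$ and on which $X=\lambda$.

*Case $X=P$, $t>0$.* Let $K=\ker(X-\lambda)$ and $C_i=X^{-1/2}A_iX^{-1/2}$. For a unit vector $v\in K$, (3) and Lemma 6 give
$$\|Q\|^t\ge\langle Q^tv,v\rangle=\lambda\sum_iw_i\langle(X^{-1}\#_tC_i)v,v\rangle\ge\lambda^t\sum_iw_i\langle C_i^tv,v\rangle=\lambda^t .$$
If $\|Q\|=\lambda$, the equality case of Lemma 6 gives $C_iK\subset K$. Hence $A_iK\subset K$.

*Case $X=P$, $t=-s<0$.* Equation (1) reads $X^{-1}=\sum w_i\,X^{-1}\#_sA_i^{-1}$. With the same $K$ and $v$,
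$$\lambda^{-1}=\langle X^{-1}v,v\rangle\ge\lambda^{s-1}\langle Q^{-s}v,v\rangle\ge\lambda^{s-1}\|Q\|^{-s}.$$
So $\|Q\|\ge\lambda$. If equality holds, Lemma 6 gives $A_i^{-1}K\subset K$.

*Case $X=R$.* Put $N_i=X^{-\beta}\#_zB_i$. By (4) and Lemma 6,
$$\lambda^{1-\beta}\ge X^{1-\beta}=N_1+N_2\ge\lambda^{-\beta(1-z)}Q^t .$$
So $\|Q\|\le\lambda$. If equality holds, choose $v\ne0$ with $Qv=\lambda v$. By Lemma 6, $X=\lambda$ on $K=\overline{C^*(1,B_1)v}$. Thus $K$ reduces $X$ and $B_1$, and hence $N_1$ and $N_2=X^{1-\beta}-N_1$. It also reduces $B_2$, which belongs to $C^*(X,N_2)$.

This proves the inequalities and the claim.

On $K$, equation (1) or (2) becomes $w_1A_1^t+w_2A_2^t=\lambda^t$. So the restriction of $C^*(1,A_1,A_2,X)$ to $K$ is commutative. Any character of this restriction gives a character $\chi$ with $\chi(X)=\chi(Q)=\lambda$. This proves necessity of the character condition for $(P,Q)$ and $(Q,R)$. It also covers $(P,R)$, since $\|P\|=\|R\|$ implies $\|Q\|=\|R\|$.

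Conversely, the means agree on scalars. So a character with $\chi(M')=\|M'\|$ gives $\|M\|\ge\chi(M)=\chi(M')=\|M'\|$.

Finally, suppose that $A_1$ is not central. Choose a self-adjoint $G\in\mathcal A$ with $D=i(A_1G-GA_1)\ne0$. Changing the sign of $G$ if necessary, we may assume that $tD$ has a positive spectral value. For large $c>0$, define $A_2\in\mathcal A^{++}$ by
$$w_1A_1^t+w_2A_2^t=c+D .$$
Then $\|Q\|>c^{1/t}$.

Let $\chi$ be a character of $C^*(1,A_1,A_2,M')$, and extend it to a state $\varphi$ of $\mathcal A$. Since $\varphi((A_1-\varphi(A_1))^2)=0$, the Cauchy–Schwarz inequality gives
$$\varphi(A_1G)=\varphi(A_1)\varphi(G)=\varphi(GA_1).$$
So $\chi(D)=0$, and $\chi(M')=\chi(Q)=c^{1/t}<\|Q\|\le\|M'\|$. By the criterion just proved, $\|M\|<\|M'\|$. ∎

## 5. Proof of Theorem 4

By inversion we may assume $t>0$. Put $q=1/t\in(1,2]$, $X=P=Q$ and $Y=X^t$. Put $\varepsilon_1=1/w_1$ and $\varepsilon_2=-1/w_2$. The two descriptions of $X$ give self-adjoint operators $h,k$ with
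$$(X^{-1/2}A_iX^{-1/2})^t=1+\varepsilon_ih,\qquad A_i^t=Y+\varepsilon_ik .$$

For $\eta\in\sigma(h)$ put $c_i=1+\varepsilon_i\eta$. These numbers lie in a fixed compact subset of $(0,\infty)$, and $\sum w_ic_i=1$. We estimate
$$\Delta_\eta=\sum_iw_ic_i^{1-q}A_i-X$$
from both sides. The positive constants $C,c$ below are independent of $\eta$.

*Upper bound.* We have $\Delta_\eta=X^{1/2}\psi(h)X^{1/2}$, where
$$\psi(x)=\sum_iw_ic_i^{1-q}(1+\varepsilon_ix)^q-1 .$$
Since $\psi(\eta)=\psi'(\eta)=0$, Taylor's formula gives
$$X^{-1/2}\Delta_\eta X^{-1/2}\le C(h-\eta)^2 .$$

*Lower bound.* Put $D_i=\varepsilon_i(k-\eta Y)/c_i$. Then $A_i^t/c_i=Y+D_i$ and $\sum w_ic_iD_i=0$. Also
$$\Delta_\eta=\sum_iw_ic_i\big[(Y+D_i)^q-Y^q\big].$$
If $q=2$, this equals $\sum w_ic_iD_i^2\ge c(k-\eta Y)^2$. If $1<q<2$, use the formula
$$y^q=\frac{\sin\pi(q-1)}{\pi}\int_0^\infty\Big(y-r+\frac{r^2}{y+r}\Big)r^{q-2}\,dr .$$
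With $G_r=(Y+r)^{-1}$ we have
$$(Y+D_i+r)^{-1}=G_r-G_rD_iG_r+G_rD_i(Y+D_i+r)^{-1}D_iG_r .$$
The terms linear in $D_i$ cancel in the sum over $i$, and the remaining integrand is positive. Keeping only $1\le r\le2$ gives
$$\Delta_\eta\ge c\int_1^2G_r(k-\eta Y)^2G_r\,dr .$$

*Combining the bounds.* Put $V_r=G_rX^{-1/2}$ if $q<2$, and $V_r=X^{-1/2}$ if $q=2$. Define
$$E_r=kV_r-YV_rh=(k-\eta Y)V_r-YV_r(h-\eta).$$
The operator $E_r$ does not depend on $\eta$. The two bounds show that the seminorm $N(v)=\big(\int_1^2\|E_rv\|^2dr\big)^{1/2}$ satisfies
$$N(v)\le C\|(h-\eta)v\|\qquad\text{for all vectors }v\text{ and all }\eta\in\sigma(h).$$

Partition $\sigma(h)$ into at most $n$ Borel sets of diameter at most $2\|h\|/n$, with spectral projections $e_j$. Choosing one $\eta$ in each set gives
$$N(v)\le\sum_jN(e_jv)\le\frac{2C\|h\|}{n}\sum_j\|e_jv\|\le\frac{2C\|h\|}{\sqrt n}\|v\| .$$
Letting $n\to\infty$, we get $N=0$. By continuity in $r$, $E_1=0$.

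Thus $V_1kV_1=YV_1^2h$. The left side is self-adjoint, so $h$ commutes with $YV_1^2$. This operator is $Y^{1-q}(Y+1)^{-2}$ if $q<2$, and $Y^{-1}$ if $q=2$. In both cases it is a strictly decreasing function of $Y$. Hence $h$ commutes with $Y$ and with $X$. The operators $A_i=X(1+\varepsilon_ih)^q$ therefore commute. ∎

## 6. Proof of Theorem 5

If $\mathcal M$ is finite, the GNS representations of its tracial states separate points. Applying Theorem 2 in each of them gives assertion 2.

If $\mathcal M$ is not finite, some nonzero central summand contains a unital copy of $B(\ell^2)$. A counterexample in that copy extends to $\mathcal M$ by taking $A_i=1$ on the complementary summand. So it suffices to construct a counterexample in $B(\ell^2)$. By inversion we may assume $t>0$.

### Step 1. A common form for the three equations

Put $\Gamma_s(Z,T)=(Z^{1/2}T^{1/s}Z^{1/2})^s$ and
$$\Theta_P(X,T)=\Gamma_t(X,T),\qquad\Theta_Q(X,T)=X^{t/2}TX^{t/2},\qquad\Theta_R(X,T)=\Gamma_z(X^{-\beta},X^{1/2}TX^{1/2}).$$
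The inverse of $\Gamma_s(Z,\cdot)$ is $\Gamma_s(Z^{-1},\cdot)$. So each $\Theta_M(X,\cdot)$ is a bijection of the positive definite cone, and both it and its inverse are built from products and real powers. If $X$ and $T$ commute, then $\Theta_M(X,T)=X^tT$.

By the definitions, $X$ is the mean $M$ of the $A_i$ exactly when $A_i^t=\Theta_M(X,T_i)$ with $\sum w_iT_i=1$. Define
$$\Phi(X,T)=\Theta_{M'}(X,\cdot)^{-1}\big(\Theta_M(X,T)\big)-T .$$
This vanishes on commuting pairs. It suffices to find positive invertible $X,T_1,T_2,T_3$ such that
$$T_1+T_2+T_3=3,\qquad\sum_{i=1}^3\Phi(X,T_i)=0, \tag{8}$$
and such that $X$ fails to commute with $T_1$ or $T_2$. Indeed, the operators $A_i=\Theta_M(X,T_i)^{1/t}$ then have $M=M'=X$. If $X$ commuted with $A_i$, it would commute with $T_i$.

### Step 2. Linearization

Let $\mathcal S_2$ denote the Hilbert–Schmidt class. For a continuous function $\nu(a,b)$, let $\nu[T]$ be the operator on $\mathcal S_2$ obtained by substituting left and right multiplication by $T$ for $a$ and $b$.

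By the Daleckii–Krein formula, the derivative of $\Gamma_s(\cdot,T)$ at $1$, in directions from $\mathcal S_2$, has the symbol
$$\frac{a-b}{a^{1/s}-b^{1/s}}\cdot\frac{a^{1/s}+b^{1/s}}2=s\,\frac{a+b}2+\mu_s(a,b),$$
where
$$\mu_s(a,b)=\frac{a+b}2\Big(\frac{\tanh u}{\tanh(u/s)}-s\Big),\qquad u=\tfrac12\log\frac ab .$$
We have $\mu_s(a,a)=0$. Strict concavity of $\tanh$ on $(0,\infty)$ gives $\mu_s(a,b)>0$ for $a\ne b$.

The derivatives of $\Theta_P,\Theta_Q,\Theta_R$ at $X=1$ therefore have the symbols
$$t\,\tfrac{a+b}2+\mu_t,\qquad t\,\tfrac{a+b}2,\qquad t\,\tfrac{a+b}2-\beta\mu_z .$$
Each $\Theta_M(1,\cdot)$ is the identity map. Hence the derivative of $\Phi(\cdot,T)$ at $1$ is $\nu[T]$, where $\nu$ is $\mu_t$, $\beta\mu_z$ or $\mu_t+\beta\mu_z$, according to the pair. In every case $\nu$ is symmetric, nonnegative, and strictly positive off the diagonal.

### Step 3. A spectral gap

Let $\Lambda=\mathbb Z_3*\mathbb Z_3$, with generators $g_1,g_2$. Let $U_1,U_2$ be the corresponding left translations on $\ell^2(\Lambda)$. Put
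$$T_j=1+\tfrac14\operatorname{Im}U_j\quad(j=1,2),\qquad T_3=3-T_1-T_2 .$$
These operators are positive and invertible. For $j=1,2$, the operators $T_j$ and $U_j$ have the same three spectral projections. So $\mathcal L=\sum_{i=1}^3\nu[T_i]$ satisfies
$$\langle\mathcal LK,K\rangle\ge c\sum_{j=1}^2\|U_jKU_j^*-K\|_2^2\qquad(K\in\mathcal S_2)$$
for some $c>0$.

Conjugation on $\mathcal S_2\cong\ell^2(\Lambda\times\Lambda)$ comes from the free diagonal action of $\Lambda$. It is therefore a multiple of the regular representation. Since $\Lambda$ is not amenable, the right side is at least $c'\|K\|_2^2$ for some $c'>0$. Thus $\mathcal L$ is invertible on the real Hilbert space $\mathcal S_2^{sa}$ of self-adjoint Hilbert–Schmidt operators.

### Step 4. Solving (8)

Let $W\subset\Lambda$ be the set of reduced words ending in $g_1^{\pm1}$, and let $e$ be the projection onto $\ell^2(W)$. Both $W$ and its complement are infinite. Left multiplication by a generator can change the last letter only of a word of length at most one. So each $[T_i,e]$ has finite rank.

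Consequently $T_i^0=eT_ie+e^\perp T_ie^\perp$ is positive and invertible, commutes with $e$, and differs from $T_i$ by an operator of finite rank. For small $\varepsilon\in\mathbb R$ and $K\in\mathcal S_2^{sa}$, put
$$F(\varepsilon,K)=\sum_{i=1}^3\Phi(1+\varepsilon e+K,\,T_i).$$

We claim that $F$ is a real-analytic map into $\mathcal S_2^{sa}$. Consider the Banach algebra
$$\mathcal E=\{(x,y)\in B(\ell^2(\Lambda))^2:\ x-y\in\mathcal S_2\},\qquad\|(x,y)\|=\max(\|x\|,\|y\|)+\|x-y\|_2 .$$
Since $x^{-1}-y^{-1}=x^{-1}(y-x)y^{-1}$, the spectrum of $(x,y)$ in $\mathcal E$ is $\sigma(x)\cup\sigma(y)$. By the holomorphic functional calculus, real powers are analytic in $\mathcal E$ near every pair of positive invertible operators. Therefore
$$(\varepsilon,K)\mapsto\Phi\big((1+\varepsilon e+K,\ 1+\varepsilon e),\ (T_i,T_i^0)\big)\in\mathcal E$$
is analytic. Its second coordinate is zero, because $e$ commutes with $T_i^0$. So its first coordinate is an analytic $\mathcal S_2$-valued function. This proves the claim.

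We have $F(0,0)=0$, and $\partial_KF(0,0)=\mathcal L$ is invertible. The implicit function theorem gives small $\varepsilon\ne0$ and $K\in\mathcal S_2^{sa}$ such that $X=1+\varepsilon e+K$ is positive and invertible and satisfies (8).

Suppose that $X$ commuted with $T_1$ and $T_2$. It would then commute with all left translations, so $\langle X\delta_g,\delta_g\rangle$ would be independent of $g$. But $K$ is compact, so this quantity tends to $1+\varepsilon$ as $g\to\infty$ in $W$, and to $1$ as $g\to\infty$ outside $W$. This contradiction completes the proof. ∎

## References

[AC] M. Agueh, G. Carlier, Barycenters in the Wasserstein space, *SIAM J. Math. Anal.* 43 (2011), 904–924.

[AGG] A. Arias, A. Gheondea, S. Gudder, Fixed points of quantum operations, *J. Math. Phys.* 43 (2002), 5872–5881.

[Ar] H. Araki, On an inequality of Lieb and Thirring, *Lett. Math. Phys.* 19 (1990), 167–170.

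[Au] K. Audenaert, A determinantal inequality for the geometric mean with an application in diffusion tensor imaging, arXiv:1502.06902.

[BJL] R. Bhatia, T. Jain, Y. Lim, Inequalities for the Wasserstein mean of positive definite matrices, *Linear Algebra Appl.* 576 (2019), 108–123.

[BLY] R. Bhatia, Y. Lim, T. Yamazaki, Some norm inequalities for matrix means, *Linear Algebra Appl.* 501 (2016), 112–122.

[DDF] T. H. Dinh, R. Dumitru, J. A. Franco, On a conjecture of Bhatia, Lim and Yamazaki, *Linear Algebra Appl.* 532 (2017), 140–145.

[Hi] F. Hiai, Equality cases in matrix norm inequalities of Golden–Thompson type, *Linear Multilinear Algebra* 36 (1994), 239–249.

[JHK] M. Jeong, J. Hwang, S. Kim, Right mean for the α–z Bures–Wasserstein quantum divergence, arXiv:2201.03732.

[KMP] S. Kim, V. N. Mer, M. Pálfia, On the Wasserstein barycenter of positive definite operators, arXiv:2607.29142.

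[Ko] H. Kosaki, An inequality of Araki–Lieb–Thirring (von Neumann algebra case), *Proc. Amer. Math. Soc.* 114 (1992), 477–481.

[LC] P.-C. Liu, H.-C. Cheng, On Araki-type trace inequalities, arXiv:2507.05242.

[LL] J. Lawson, Y. Lim, Karcher means and Karcher equations of positive definite operators, *Trans. Amer. Math. Soc. Ser. B* 1 (2014), 1–22.

[LP] Y. Lim, M. Pálfia, Matrix power means and the Karcher mean, *J. Funct. Anal.* 262 (2012), 1498–1514.

[LY] Y. Lim, T. Yamazaki, On some inequalities for the matrix power and Karcher means, *Linear Algebra Appl.* 438 (2013), 1293–1304.

[MS] L. Molnár, R. Simon, On some algebraic properties related to Heron type operator means on positive definite cones of C\*-algebras, *Linear Algebra Appl.* 685 (2024).

[MZ] L. Molnár, T. Zhang, On interrelations among different versions of a Heron type mean and commutativity in C\*-algebras, arXiv:2602.14123.

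[To] M. Tomamichel, Weak log-majorization for negative Lim–Pálfia power means, arXiv:2608.08850.

[VND] T. D. Vuong, A. T. Nguyen, T. H. Dinh, Heron–Wasserstein majorization inequalities for spectral and Kubo–Ando geometric means, arXiv:2605.26141.
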